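\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{\boldmath The exact finite-volume spectrum of the perturbed $(3,10)$ minimal model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We express the whole finite-volume spectrum of the $D$-series minimal model $M(3,10)$ perturbed by $\phi_{1,3}$ through the sine-Gordon model, and do the same for every diagonal $M(p,q)+\phi_{1,3}$ with $q>2p$. Working in the continuum and without a Bethe ansatz, we show that the torus partition function is an entire function of the coupling, equal to an alternating sum of twisted sine-Gordon partition functions. Every level therefore has a convergent perturbation series. For one sign of the coupling all levels stay real at all volumes and belong to explicitly given sine-Gordon sectors, and the sum tells which levels of these sectors occur. For $M(3,10)$ the $\mathbb{Z}_2$-even levels have topological charge $0$ and twist $\pi/3$, while the odd ones have charge $1$ and no twist. With the known sine-Gordon masses, the large-volume limit gives the kink and two breathers conjectured by Katsevich, and shows that the $\mathbb{Z}_2$ symmetry is unbroken.}

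\begin{document}
\maketitle
\flushbottom

\section{Introduction}

Most of the minimal models $M(p,q)$ of two-dimensional conformal field theory (CFT) \cite{BPZ} are non-unitary. The best known example is the Yang-Lee model $M(2,5)$ \cite{Cardy}. Its tensor square is the $D_6$ version of $M(3,10)$ \cite{KTW}, in which the field $\phi_{1,3}=\phi\otimes\phi$ couples the two factors. The Hamiltonian of such a perturbed CFT is Hermitian only with respect to an indefinite form, so nothing general forces its spectrum to be real.

Katsevich \cite{Kat} conjectured that $M(3,10)+\phi_{1,3}$ is massive, with a kink and two breathers of masses
\begin{equation}\label{masses}
m_1=2m_{\rm kink}\sin\frac{3\pi}{14}\,,\qquad m_2=2m_{\rm kink}\sin\frac{3\pi}{7}\,.
\end{equation}
He tested this on the lowest levels with the Truncated Conformal Space Approach (TCSA) \cite{YZ}. The same masses are predicted by the quantum group restriction of the sine-Gordon model \cite{Smirnov,BL,RS}. That restriction is defined on the infinite line, whereas TCSA computes levels on a circle.

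Less has been established on a circle. Al.~Zamolodchikov \cite{Zam94} identified the perturbation series of the vacuum energy with that of a twisted sine-Gordon vacuum. Feverati, Ravanini and Tak\'acs \cite{FRT} proposed nonlinear integral equations for neutral excited states and tested them numerically; see \cite{HR} for a recent use of such equations. From these equations and from large-volume transfer matrices, Tak\'acs and Watts \cite{TW} concluded that the spectrum of $M(p,q)+\phi_{1,3}$ is a subset of a twisted sine-Gordon spectrum, and hence real. They remarked that they knew no proof by a projection acting directly in finite volume, and that such a projection would give a systematic way to select the states.

Related results exist on the lattice and at the critical point. Restricted lattice spectra are obtained by subtracting sectors of twisted XXZ chains \cite{AGR,PS,IMD}. Conformal partition functions are signed sums of free boson ones \cite{DSZ}. Torus conformal blocks have contour integral representations \cite{Felder,BNZ}, and non-chiral versions of the Coulomb gas were studied in \cite{FN,KM,GKR}.

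In this paper, we prove the subset property in the continuum for $q>2p$, the range without ultraviolet divergences, and we give the selection rule. The result covers all levels, spins and volumes. It includes the $\mathbb{Z}_2$-odd sector of the $D_6$ model, which is not neutral and which contains the kink of \cite{Kat}. To our knowledge no such proof was available. The main step is a uniqueness lemma: the torus correlators of $\phi_{1,3}$ are fixed by two of their three fusion channels. The idea of fixing solutions of null-vector equations by their asymptotics is familiar in the plane \cite{FK}. On the torus we use a different argument, based on quasi-periodicity.

The paper is arranged as follows. Section~\ref{sec:review} fixes notation and lists the known results that we use. Section~\ref{sec:results} states the theorems and specializes them to the two perturbations of $M(3,10)$ studied in \cite{Kat}. In section~\ref{sec:gas} we prove an integral formula for the torus correlators, and in section~\ref{sec:app} we deduce the theorems from it.

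\section{Review of \texorpdfstring{$M(p,q)$}{M(p,q)} and of the sine-Gordon model}
\label{sec:review}

Throughout, $p\geq2$ and $q>2p$ are coprime, $g=p/q<\frac12$ and $\gamma(y)=\Gamma(y)/\Gamma(1-y)$. Space is a circle of circumference $1$. A circumference $R$ is restored by $\lambda\to\lambda R^{4-4g}$, $\mu\to\mu R^{2-2g}$, with energies measured in units of $1/R$. On the torus $\mathbb{T}=\mathbb{C}/(\mathbb{Z}+\tau\mathbb{Z})$, $\tau=\tau_1+i\tau_2$, we write $x=e^{2\pi i\tau}$, $\eta=\eta(\tau)$ and $\theta(z)=\theta_1(z|\tau)/\theta_1'(0|\tau)$, so that
\begin{equation}\label{theta}
\theta(z)=z+\mathcal{O}(z^3)\,,\qquad\theta(z+1)=-\theta(z)\,,\qquad\theta(z+\tau)=-x^{-1/2}e^{-2\pi iz}\theta(z)\,.
\end{equation}

\subsection{Minimal models on a cylinder}\label{sec:mm}

The irreducible module $\mathcal{V}_{r,s}$ has highest weight given by
\begin{equation}
h_{r,s}-\frac{c}{24}=\frac{(gs-r)^2}{4g}-\frac1{24}\,.
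\end{equation}
The field $\Phi=\phi_{1,3}$ has dimension $h=2g-1$ and the operator product expansion (OPE)
\begin{equation}\label{ope}
\Phi(t)\Phi(0)=|t|^{-4h}[1]+C|t|^{-2h}[\Phi]+C'|t|^{4g}[\phi_{1,5}]\,.
\end{equation}
Consider the integrals
\begin{equation}\label{Ij}
I_j=\frac1{j!}\int\prod_{i=1}^jd^2w_i\,|w_i(1-w_i)|^{-4g}\prod_{i<l}|w_i-w_l|^{4g}\,,
\end{equation}
defined by analytic continuation in the exponents. Dotsenko and Fateev \cite{DF} found
\begin{equation}\label{DF}
I_1=\pi\gamma^2(1-2g)\gamma(4g-1)\,,\qquad I_2=\frac{\pi^2\gamma^3(1-g)\gamma(3g)}{(1-2g)^2(1-3g)^2}\,,\qquad C^2=\frac{I_1^2}{I_2}\,.
\end{equation}
These numbers are finite and nonzero. We put $\Lambda=C/I_1$, so that $\Lambda I_1=C$ and $\Lambda^2I_2=1$.

The field $\Phi$ acts as a local field on each of the sectors
\begin{equation}\label{sector}
\mathcal{H}^\sigma_{r,\bar r}=\bigoplus_{\substack{0<s<q\\ s\equiv\sigma\ ({\rm mod}\ 2)}}\mathcal{V}_{r,s}\otimes\bar{\mathcal{V}}_{\bar r,s}\,,\qquad0<r,\bar r<p\,,\quad\sigma\in\mathbb{Z}_2\,.
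\end{equation}
They arise in three ways.
\begin{itemize}
\item The diagonal model is a direct sum of sectors with $r=\bar r$.
\item A sector with $r\neq\bar r$ is part of the space of states twisted by the topological line with Kac label $(|r-\bar r|+1,1)$ \cite{PZ}. This line commutes with $\Phi$ \cite{Chang}.
\item The $D_6$ model $M(3,10)=M(2,5)\otimes M(2,5)$ is $\mathcal{H}^1_{1,1}\oplus\mathcal{H}^1_{1,2}$. The first summand is even and the second is odd under the $\mathbb{Z}_2$ that exchanges the factors \cite{KTW,Kat}.
\end{itemize}
In all cases the diagonal matrix element of $\Phi$ in the $s$-th primary state is $(2\pi)^{2h}C_s$, where
\begin{equation}\label{Cs}
C_s=\pi\Lambda\gamma(1-2g)\frac{\Gamma(g+k)\,\Gamma(g-\bar k)}{\Gamma(1-g+k)\,\Gamma(1-g-\bar k)}\,,\qquad k=gs-r\,,\quad\bar k=gs-\bar r\,.
\end{equation}
The signs matter below, so we derive this formula in appendix~\ref{app}.

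Denote the Euclidean time-ordered traces over a sector by
\begin{equation}
G_n(z_1,\dots,z_n;\tau)={\rm Tr}_{\mathcal{H}^\sigma_{r,\bar r}}\Big[x^{L_0-\frac c{24}}\bar x^{\bar L_0-\frac c{24}}\,\Phi(z_1)\cdots\Phi(z_n)\Big]\,.
\end{equation}
We use their standard properties in rational CFT \cite{EO,Huang}. They are symmetric and doubly periodic, they obey \eqref{ope}, and they are finite sums of products of holomorphic and antiholomorphic conformal blocks with regular singularities.

The perturbed Hamiltonian and its partition function are
\begin{equation}\label{Z}
H=H_{CFT}+\lambda\int_0^1dy\,\Phi(y)\,,\qquad Z^\sigma_{r,\bar r}=\sum_{n=0}^\infty\frac{(-\lambda)^n}{n!}\int_{\mathbb{T}^n}d^{2n}z\;G_n\,.
\end{equation}
A non-unitary model has no preferred positive norm, so we must say what its levels are. At fixed spin, degenerate perturbation theory attaches to each eigenvalue $\varepsilon$ of $H_{CFT}$ a finite effective Hamiltonian $H_\varepsilon(\lambda)$, whose entries are formal power series. Order by order in $\lambda$, the fixed-spin part of \eqref{Z} has the large-$\tau_2$ expansion $\sum_\varepsilon{\rm tr}\,e^{-\tau_2H_\varepsilon(\lambda)}$. By the \textit{levels} of $H$ we mean the eigenvalues of the matrices $H_\varepsilon(\lambda)$, continued analytically in the coupling. That they converge and can be continued is part of what we prove.

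\subsection{Sine-Gordon model on a cylinder}\label{sec:sg}

Take a boson with kinetic term $\frac1{8\pi}(\partial\varphi)^2$ and put $\beta^2=2g$. The fields $V_\pm=e^{\pm i\beta\varphi}$ are normalized by $V_+(z)V_-(0)\sim|z|^{-4g}$, and
\begin{equation}
H_{SG}=H_{\rm free}-\mu\int_0^1dy\,\big(V_+(y)+V_-(y)\big)\,.
\end{equation}
Let $\mathcal{F}_k$ be the chiral Fock space with lowest energy $2\pi(\frac{k^2}{4g}-\frac1{24})$. The operators $V_\pm$ shift $k$ by $\pm2g$. So for any integers $a,\bar a$ the Hamiltonian preserves
\begin{equation}
\mathcal{S}^\sigma(a,\bar a)=\bigoplus_{s\in\sigma+2\mathbb{Z}}\mathcal{F}_{gs-a}\otimes\bar{\mathcal{F}}_{gs-\bar a}\,.
\end{equation}
This is the sector with topological charge $Q$ in which the shift $\varphi\to\varphi+2\pi/\beta$ acts as $e^{i\alpha}$, where
\begin{equation}\label{Qalpha}
Q=\bar a-a\,,\qquad\alpha=\pi\sigma-\frac{\pi(a+\bar a)}{2g}\pmod{2\pi}\,.
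\end{equation}
We call $\alpha$ the twist. Charge conjugation and a relabelling of $s$ give
\begin{equation}\label{sym}
\mathcal{S}^\sigma(a,\bar a)\cong\mathcal{S}^\sigma(-a,-\bar a)\,,\qquad\mathcal{S}^\sigma(a,\bar a)=\mathcal{S}^{\sigma+q}(a+p,\bar a+p)\,.
\end{equation}

By Wick's theorem, the partition function of a sector is
\begin{equation}\label{ZSG}
Z^\sigma_{SG}(a,\bar a)=\sum_{n=0}^\infty\frac{\mu^{2n}}{n!^2}\int_{\mathbb{T}^{2n}}d^{2n}z\,d^{2n}w\,\frac{|D_n|^{4g}}{|\eta|^2}\sum_{s\in\sigma+2\mathbb{Z}}x^{\frac{k^2}{4g}}\bar x^{\frac{\bar k^2}{4g}}e^{2\pi i(ku-\bar k\bar u)}\,,
\end{equation}
where $k=gs-a$, $\bar k=gs-\bar a$ and
\begin{equation}
D_n=\frac{\prod_{i<l}\theta(z_i-z_l)\,\theta(w_i-w_l)}{\prod_{i,l}\theta(w_i-z_l)}\,,\qquad u=\sum_{i=1}^n(w_i-z_i)\,.
\end{equation}
We need three known facts. The first two are the standard construction of the model for $g<\frac12$, where normal ordering is the only renormalization \cite{Frohlich}.

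\begin{itemize}
\item[(a)] The configuration integral of a neutral Coulomb gas of $n+n$ charges is at most ${\rm const}^n\,(n!)^{2g}$ \cite{Frohlich,JSW}. After completing the square in $s$, the integrand of \eqref{ZSG} is bounded by ${\rm const}\cdot e^{-\pi\tau_2Q^2/4g}$ times the Boltzmann weight of this gas on $\mathbb{T}$. Hence \eqref{ZSG} is entire in $\mu$, continuous in $g\in(0,\frac12)$, and
\begin{equation}\label{bound}
|Z^\sigma_{SG}(a,\bar a)|\leq K\,e^{-\pi\tau_2Q^2/4g}\,,
\end{equation}
with $K$ independent of the sector and locally bounded in $g,\mu,\tau$.

\item[(b)] For real $\mu$, $H_{SG}$ is self-adjoint and bounded below in each sector, with partition function \eqref{ZSG}. Since this holds for arbitrarily large $\mu$ of both signs, the interaction is form-bounded by $H_{\rm free}$ with relative bound zero. By the Kato--Rellich theory \cite[chapter VII]{Kato}, the spectrum at fixed spin consists of real branches $E_i(\mu)$, analytic on the whole real axis.

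\item[(c)] The particles are a soliton and an antisoliton with $Q=\pm1$ and mass $M$, and neutral breathers of masses $2M\sin\frac{\pi n\xi}2$, $1\leq n<1/\xi$, where $\xi=\frac g{1-g}$ \cite{ZZ}. At large $R$, the levels of each sector are the states of these particles with total charge $Q$, built over a single vacuum.
\end{itemize}
Fact (c) comes from integrability. It is used only to discuss the limit $R\to\infty$ in section~\ref{sec:310}, and does not enter the theorems.

\section{Exact results for the spectrum}
\label{sec:results}

\subsection{\texorpdfstring{$M(p,q)$ perturbed by $\phi_{1,3}$}{M(p,q) perturbed by phi(1,3)}}

For $0<r<p$, list the integers congruent to $\pm r$ modulo $2p$ in increasing order:
\begin{equation}
r_j=\begin{cases}pj+r\,,&j\ \text{even}\,,\\ p(j+1)-r\,,&j\ \text{odd}\,.\end{cases}
\end{equation}
Thus $r_0=r$, and $r_{j-1},r_j$ are mirror images with respect to $pj$. Relate the couplings by
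\begin{equation}\label{coupling}
\mu^2=-\Lambda\lambda\,.
\end{equation}
Up to the sign convention for $\Phi$, this is the relation found in \cite{Zam95}.

\begin{theorem}\label{th1}
For every sector \eqref{sector} and all complex $\lambda$, the series \eqref{Z} converges and
\begin{equation}\label{main}
Z^\sigma_{r,\bar r}=\sum_{j\in\mathbb{Z}}(-1)^jZ^\sigma_{SG}(r,\bar r_j)\,.
\end{equation}
\end{theorem}

\begin{theorem}\label{th2}
Every level of $H$ on $\mathcal{H}^\sigma_{r,\bar r}$ is a power series in $\mu$ with nonzero radius of convergence. It continues to a real analytic, real-valued function of $\mu\in\mathbb{R}$. For real $\mu$, let $N$ be the number of levels with a given energy and spin, and let $N_j$ be the same number for $H_{SG}$ on $\mathcal{S}^\sigma(r,\bar r_j)$. Then
\begin{equation}\label{mult}
N=\sum_{j\in\mathbb{Z}}(-1)^jN_j\,,\qquad N_0-N_1-N_{-1}\leq N\leq N_0\,.
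\end{equation}
\end{theorem}

The equality in \eqref{mult} is the selection rule. The upper bound says that all levels lie in the single sector $\mathcal{S}^\sigma(r,\bar r)$. For a diagonal model this sector has $Q=0$ and $\alpha\in\frac\pi p\mathbb{Z}$, which gives the subset property of \cite{FRT,TW}. The lower bound says that a level of this sector can be missing only if it also occurs in one of the two neighbouring sectors.

\subsection{\texorpdfstring{$M(3,10)$ perturbed by $\phi_{1,3}$}{M(3,10) perturbed by phi(1,3)}}\label{sec:310}

Here $g=\frac3{10}$. In the conventions of \cite{Kat}, the Yang-Lee structure constant is $i\kappa$ with $\kappa^2=\frac1{25}\gamma^3(\frac15)\gamma(\frac25)$, and $\Phi=\phi\otimes\phi$ has $C=-\kappa^2$. Then
\begin{equation}\label{mu310}
\mu^2=\frac{\gamma^2(\frac15)}{25\pi\gamma(\frac25)}\,\lambda\,,
\end{equation}
so $\mu$ is real for $\lambda>0$. Label the sine-Gordon sectors by $(Q,\alpha)$. By \eqref{Qalpha} and \eqref{sym}, theorem~\ref{th1} becomes
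\begin{equation}\label{Z310}
Z_{\rm even}=\sum_{l\in\mathbb{Z}}\big(Z_{6l,\,\pi/3}-Z_{6l+2,\,\pi}\big)\,,\qquad Z_{\rm odd}=\sum_{l\in\mathbb{Z}}\big(Z_{6l+1,\,0}-Z_{6l+3,\,2\pi/3}\big)\,.
\end{equation}
By theorem~\ref{th2}, \textit{for $\lambda>0$ the spectrum of $M(3,10)+\phi_{1,3}$ is real at every volume, and its multiplicities are given by \eqref{Z310}. In particular,}
\begin{equation}\label{N310}
\begin{aligned}
N_{0,\,\pi/3}-N_{2,\,\pi}-N_{4,\,\pi}&\leq N_{\rm even}\leq N_{0,\,\pi/3}\,,\\
N_{1,\,0}-N_{3,\,2\pi/3}-N_{-3,\,2\pi/3}&\leq N_{\rm odd}\leq N_{1,\,0}\,.
\end{aligned}
\end{equation}

The conjecture of \cite{Kat} is the low-energy, large-volume limit of this statement. Since $\xi=\frac37$, fact (c) gives exactly two breathers. The subtracted sectors in \eqref{N310} have $|Q|\geq2$, so their levels tend to at least $2M$ above the vacuum, and nothing below $2M$ is removed. All multiparticle thresholds are also at least $2M$. The spin-$0$ levels that remain below $2M$ as $R\to\infty$ are therefore
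\begin{equation}
\text{even:}\quad0\,,\quad2M\sin\frac{3\pi}{14}\,,\quad2M\sin\frac{3\pi}7\,;\qquad\qquad\text{odd:}\quad M\,,
\end{equation}
each with multiplicity one. This is \eqref{masses} with $m_{\rm kink}=M$.

The odd sector stays a distance $M$ above the unique vacuum. So the $\mathbb{Z}_2$ symmetry of the $D_6$ model is unbroken, contrary to the semiclassical picture suggested in \cite{Kat}, and the ``kink'' is an ordinary $\mathbb{Z}_2$-odd particle. This explains why TCSA sees a single kink on a periodic circle. A second vacuum does exist in the diagonal version of $M(3,10)$. It lies in $\mathcal{H}^0_{1,1}$, which corresponds to $(Q,\alpha)=(0,\frac{2\pi}3)$.

The kink level can be identified at all volumes. At $\mu=0$ the ground state of the sector $(1,0)$ has $k=-\bar k=\frac12$ and the energy of $\phi^-_{1,5}$. No other state in the sum $Z_{\rm odd}$ has this energy, so its branch is not cancelled. At zero twist the Feynman--Kac kernel is positive, so the ground state is nondegenerate for all real $\mu$ and this branch is never crossed. Hence \textit{the lowest odd level equals the ground state energy of one untwisted soliton on the same circle}, a quantity described by the integral equation of \cite{FRTodd}.

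Let us check one cancellation directly. The even sector has no state with dimensions $(1,1)$. The sector $\mathcal{S}^1(1,1)$ has two states of that energy,
\begin{equation}
\mathsf{a}_{-1}\bar{\mathsf{a}}_{-1}\big|-\tfrac7{10},-\tfrac7{10}\big\rangle\,,\qquad\big|-\tfrac{13}{10},-\tfrac{13}{10}\big\rangle\,,
\end{equation}
where $\mathsf{a}_{-1},\bar{\mathsf{a}}_{-1}$ are unit-normalized oscillators. The cosine connects them and shifts their energies by $\pm\frac35(2\pi)^{3/5}\mu$ at first order. The subtracted sector $\mathcal{S}^1(1,-1)$ contains $\mathsf{a}_{-1}|-\frac7{10},\frac{13}{10}\rangle$ and $\bar{\mathsf{a}}_{-1}|-\frac{13}{10},\frac7{10}\rangle$. They have the same energy and the same first-order shifts, as required.

\subsection{\texorpdfstring{$M(3,10)$ perturbed by $i\phi^+_{1,5}$}{M(3,10) perturbed by i phi(1,5)}}

This theory is the tensor square of the scaling Yang-Lee model \cite{KTW}. The latter is the case $g=\frac25$, with space of states $\mathcal{H}^1_{1,1}$ and $C=i\kappa$. Since $I_1>0$, the coupling $\mu$ is real for $\lambda\in i\mathbb{R}_+$, and all levels then lie in the sector $(Q,\alpha)=(0,\frac\pi2)$. The levels of $M(3,10)+i\phi^+_{1,5}$ are sums of two such levels, so they too are real at every volume.

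\section{Coulomb gas approach on a torus}
\label{sec:gas}

\subsection{Surface integrals}

For any integer $s$ define
\begin{equation}
\Theta_{r,s}(u)=\sum_{j\in\mathbb{Z}}(-1)^j\,x^{\frac{(gs-r_j)^2}{4g}}e^{2\pi i(gs-r_j)u}\,,\qquad\Omega_{r,s}=\frac{D_n^{2g}}{\eta}\,\Theta_{r,s}(u)\,.
\end{equation}
Directly from the series,
\begin{equation}\label{Theta}
\begin{aligned}
\Theta_{r,s+2q}(u)&=\Theta_{r,s}(u)\,,&\Theta_{r,s}(u+1)&=e^{2\pi igs}\,\Theta_{r,s}(u)\,,\\
\Theta_{r,-s}(u)&=-\Theta_{r,s}(-u)\,,\qquad&\Theta_{r,s}(u+\tau)&=x^{-g}e^{-4\pi igu}\,\Theta_{r,s+2}(u)\,.
\end{aligned}
\end{equation}
By \eqref{theta}, each of the shifts $w_i\to w_i+\tau$ and $z_i\to z_i-\tau$ multiplies $D_n$ by $-x^{1/2}e^{2\pi iu}$. Its power $2g$ cancels the prefactor in the last relation up to a phase. So every monodromy permutes the finitely many $\Omega_{r,s}$, preserving the parity of $s$, and multiplies them by $2q$-th roots of unity that do not depend on $r$. The integrand of
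\begin{equation}\label{F}
F_n(z_1,\dots,z_n;\tau)=\frac{\Lambda^n}{2\,n!}\int_{\mathbb{T}^n}d^{2n}w\sum_{\substack{s\ {\rm mod}\ 2q\\ s\equiv\sigma\ ({\rm mod}\ 2)}}\Omega_{r,s}\,\overline{\Omega_{\bar r,s}}
\end{equation}
is therefore single-valued, symmetric and doubly periodic in the $z_i$ and in the $w_i$. For distinct $z_i$ the integral converges absolutely, because $4g<2$.

\begin{proposition}\label{prop}
$G_n=F_n$ for all $n\geq0$.
\end{proposition}

The proof is by induction on $n$ and occupies the rest of this section.

\subsection{Null-vector equation}

An unnormalized chiral trace of primary fields of dimensions $h_a$ at points $y_a$ obeys the Ward identity \cite{EO}
\begin{equation}\label{ward}
\langle T(v)\cdots\rangle=\Big[2\pi i\,\partial_\tau+\sum_a\big(\psi(v-y_a)\partial_{y_a}-h_a\psi'(v-y_a)\big)\Big]\langle\cdots\rangle\,,\qquad\psi=\frac{\theta'}{\theta}\,.
\end{equation}
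It turns the relation
\begin{equation}\label{null}
\big(L_{-1}^3-4gL_{-2}L_{-1}+2ghL_{-3}\big)\Phi(z_1)=0
\end{equation}
into a linear differential equation $\mathcal{D}f=0$ in the variables $z_1,\dots,z_n,\tau$.

Call a function of these variables \textit{admissible} if it is symmetric and doubly periodic in the $z_i$ and, for distinct $z_i$, is a finite sum $\sum_af_a\overline{\tilde f_a}$. Here $f_a,\tilde f_a$ must be multivalued holomorphic solutions of $\mathcal{D}f=0$ with regular singularities at coinciding points. Admissible functions form a vector space that contains $G_n$.

\begin{lemma}\label{l1}
$F_n$ is admissible.
\end{lemma}

\noindent\textit{Proof.} Let $U\subset\mathbb{T}^n$ be the set where the $w_i$ differ from each other and from all $z_l$. The monodromy group is finite, so the forms $\omega_{r,s}=\Omega_{r,s}\,dw_1\wedge\dots\wedge dw_n$ are single-valued on a finite unramified cover $Y$ of $U$. They are square integrable, and hence extend holomorphically to a smooth compactification of $Y$ by a normal crossing divisor. On that divisor they vanish for dimensional reasons, so they define classes in $H^n_c(Y)$. Poincar\'e duality gives the Riemann bilinear relation
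\begin{equation}
\int_Y\omega_{r,s}\wedge\overline{\omega_{\bar r,s}}=\sum_{a,b}P^{ab}\int_{\Gamma_a}\omega_{r,s}\;\overline{\int_{\Gamma_b}\omega_{\bar r,s}}\,.
\end{equation}
Here $\Gamma_a$ are finitely many compact cycles in $Y$, and $P^{ab}$ depends only on their intersection numbers. The topology of $Y$ does not change with $(z,\tau)$ while the $z_i$ are distinct, so $P^{ab}$ is constant. The periods are holomorphic in $(z,\tau)$ and have regular singularities \cite{Deligne}.

It remains to show that the periods solve $\mathcal{D}f=0$. The function $\Omega_{r,s}$ is a signed sum of Fock space traces of the chiral operator $\prod_iV_+(z_i)V_-(w_i)$. Give the boson the background charge for which $e^{ie\beta\varphi}$ has dimension $ge^2+(g-1)e$. Then the central charge is that of $M(p,q)$, the field $V_+$ has dimension $h$ and obeys \eqref{null} identically, and $V_-$ has dimension $1$ \cite{DF}. The terms of \eqref{ward} that involve $w_i$ combine into $\partial_{w_i}\circ\psi(v-w_i)$. Apart from the terms $h\psi'(v-z_i)$, the operator in \eqref{ward} thus acts on $\omega_{r,s}$ as the Lie derivative along
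\begin{equation}
2\pi i\,\partial_\tau+\sum_i\psi(v-z_i)\partial_{z_i}+\sum_i\psi(v-w_i)\partial_{w_i}\,.
\end{equation}
This vector field is invariant under $w_i\to w_i+\tau$, because $\psi(y-\tau)=\psi(y)+2\pi i$. It is therefore well defined on the family of spaces $Y$, and it is regular on the compact cycles when $v$ is near $z_1$. By Stokes' theorem the periods obey \eqref{ward} with the $w$-terms omitted. Since \eqref{null} needs only one insertion of $T$, the lemma follows. $\square$

\subsection{Short-distance expansion}

Let $n\geq2$ and $t=z_1-z_2$. From the most singular terms of \eqref{ward}, $t^3\mathcal{D}$ multiplies $t^\rho$ at leading order by
\begin{equation}
\rho(\rho-1)(\rho-2)-4g\rho(h+1-\rho)+2gh(\rho-2h)=(\rho-\rho_0)(\rho-\rho_1)(\rho-\rho_2)\,,
\end{equation}
where
\begin{equation}\label{rho}
\rho_0=2g\,,\qquad\rho_1=1-2g\,,\qquad\rho_2=2-4g\,.
\end{equation}
All other terms of $t^3\mathcal{D}$ raise the power of $t$ by a positive integer. Two of the exponents differ by an integer only for $g=\frac13,\frac14,\frac16$, and these values are excluded by $p\geq2$. So a regular singular solution has no logarithms. It is a sum of three series $t^{\rho_j}(\dots)$, each determined recursively by its leading coefficient. In a single-valued combination the cross terms drop out, and every admissible function has the form
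\begin{equation}\label{exp}
f=\sum_{j=0}^2|t|^{2\rho_j}A_j[f]\,,
\end{equation}
with $A_j[f]$ real analytic at $t=0$. By the recursions in $t$ and $\bar t$, if $A_j[f]$ vanishes at $t=0$ for all $z_2,\dots,z_n,\tau$, then it vanishes identically.

The OPE \eqref{ope} gives
\begin{equation}\label{recG}
A_1[G_n]\big|_{t=0}=C\,G_{n-1}(z_2,\dots,z_n)\,,\qquad A_2[G_n]\big|_{t=0}=G_{n-2}(z_3,\dots,z_n)\,.
\end{equation}

\begin{lemma}\label{l2}
The functions $F_n$ obey the same relations \eqref{recG}.
\end{lemma}

\noindent\textit{Proof.} Multiply $F_n$ by $|t|^{-2\rho-2}$ and by a smooth radial cutoff equal to $1$ near $t=0$, and integrate over $t$. By \eqref{exp} the result is meromorphic in $\rho$, with residue $-\pi A_j[F_n]|_{t=0}$ at $\rho=\rho_j$.

By \eqref{F} the same function is an integral over $t$ and $w$ of a smooth function times powers of distances. After blowing up the collision loci, its poles in $\rho$ come from the divisors on which $z_1$, $z_2$ and $j$ of the points $w_i$ collide. Counting powers in such a cluster places these poles in $\rho_j+\mathbb{Z}_{\geq0}$, where
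\begin{equation}
\rho_j=j+2g-4gj+gj(j-1)\,.
\end{equation}
For $j\leq2$ this agrees with \eqref{rho}. For $j\geq3$ we have $\rho_j-\rho_2=(j-2)(1+g(j-3))>0$, and also $\rho_2>\rho_1$. Hence the pole at $\rho_1$ comes only from clusters with $j=1$, and the pole at $\rho_2$ only from clusters with $j=2$. Each is the leading pole of its cluster.

The residue of a leading pole is the analytically continued integral over the divisor, which factorizes. The integral over the shape of the cluster is $j!\,I_j$. From outside, the cluster is a single $V_+$ for $j=1$ and the identity for $j=2$. There are $\binom nj$ ways to choose it. So $A_j[F_n]|_{t=0}=\Lambda^jI_jF_{n-j}$ for $j=1,2$, and we recall that $\Lambda I_1=C$ and $\Lambda^2I_2=1$. $\square$

\subsection{Uniqueness}

We have no information on the third channel, $\phi_{1,5}$. On a torus none is needed.

\begin{lemma}\label{l3}
Let $n\geq2$. An admissible function $f$ with $A_1[f]=A_2[f]=0$ is zero.
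\end{lemma}

\noindent\textit{Proof.} Fix $\tau$ and distinct points $z_2,\dots,z_n$, and put
\begin{equation}
B(z)=f(z,z_2,\dots,z_n)\prod_{i=2}^n|\theta(z-z_i)|^{-4g}\,.
\end{equation}
By \eqref{exp}, symmetry and periodicity, $B$ is real analytic on all of $\mathbb{C}$. Suppose that $B\neq0$. Near a generic point write $B=\sum_{a=1}^db_a(z)\overline{\tilde b_a(z)}$ with $d$ minimal, so that both families are linearly independent. Each $b_a$ is then a linear combination of values of the complexified function $B(z,\bar z)$ at fixed $\bar z$. Hence the decomposition continues along every path in $\mathbb{C}$, and the $b_a$ are entire.

Let $\nu=2g(n-1)>0$. By \eqref{theta}, $B(z+1)=B(z)$ and $B(z+\tau)={\rm const}\cdot|e^{2\pi i\nu z}|^2B(z)$. The span of the $b_a$ is determined by $B$, so the vector $b=(b_a)$ satisfies
\begin{equation}
b(z+1)=X_1\,b(z)\,,\qquad b(z+\tau)=e^{2\pi i\nu z}X_\tau\,b(z)
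\end{equation}
with constant invertible matrices $X_1,X_\tau$. Iterating the second relation gives
\begin{equation}\label{decay}
\|b(z+l\tau)\|\leq{\rm const}^{|l|+1}\,e^{-\pi\nu\tau_2l^2}\,,\qquad l\in\mathbb{Z}\,,
\end{equation}
uniformly for $z$ in a period parallelogram.

Choose a nonzero combination $b_0$ of the $b_a$ with $b_0(z+1)=e^{2\pi i\delta}b_0(z)$ for some $\delta\in\mathbb{C}$. Then $e^{-2\pi i\delta z}b_0(z)$ is holomorphic on the cylinder $\mathbb{C}/\mathbb{Z}$, and by \eqref{decay} it tends to zero at both ends. By the maximum principle it vanishes, which is a contradiction. $\square$

\medskip
Suppose that $F_{n-1}=G_{n-1}$ and $F_{n-2}=G_{n-2}$. By lemmas~\ref{l1} and~\ref{l2}, the difference $F_n-G_n$ is admissible and has $A_1=A_2=0$. By lemma~\ref{l3} it vanishes. Only the cases $n=0,1$ remain.

\subsection{Partition function and one-point function}

For $0<s<q$, the function $\Theta_{r,s}(0)/\eta$ is the character of $\mathcal{V}_{r,s}$. By \eqref{Theta} it is odd in $s$ and vanishes at $s=0,q$. This gives $F_0=G_0$.

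For $n=1$ define
\begin{equation}
f_{r,s}(u)=\theta(u)^{-2g}\,\Theta_{r,s}(u)\,,\qquad\Pi_{r,s}=\int_0^1du\,f_{r,s}(u)\,.
\end{equation}
We use the branch on the strip $0\leq{\rm Im}\,u\leq\tau_2$ for which $\theta(u)^{-2g}\sim u^{-2g}$ as $u\to0^+$.

Felder \cite{Felder} showed that $\mathcal{V}_{r,s}$ is the only cohomology of a complex formed by the spaces $\mathcal{F}_{gs-r_j}$, and that screened vertex operators act on this complex and induce the chiral primary fields. The operator $W=\int_0^1du\,V_-(u)V_+(0)$ is neutral and commutes with the differential without a phase. It induces the chiral field $\phi_{1,3}$ from $\mathcal{V}_{r,s}$ to itself, and its trace is the alternating sum of Fock space traces:
\begin{equation}\label{felder}
{\rm Tr}_{\mathcal{V}_{r,s}}\big[x^{L_0-\frac c{24}}\,W\big]=\frac{\Pi_{r,s}}\eta\,,\qquad0<s<q\,.
\end{equation}
With $k=gs-r$, the matrix element of $W$ in the primary state is
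\begin{equation}\label{J}
J(k)=\int_0^1du\,\Big(\frac{\sin\pi u}\pi\Big)^{-2g}e^{2\pi iku}=\frac{(2\pi)^{2g}\,e^{i\pi k}\,\Gamma(1-2g)}{\Gamma(1-g+k)\,\Gamma(1-g-k)}\,.
\end{equation}
It vanishes exactly for $s=1$ and $s=q-1$, and then the induced field is zero, so $\Pi_{r,1}=\Pi_{r,q-1}=0$. The substitution $u\to1-u$ gives $\Pi_{r,-s}=-e^{-2\pi igs}\Pi_{r,s}$. Therefore
\begin{equation}\label{zero}
\Pi_{r,s}=0\qquad\text{for}\quad s\equiv0,\pm1\pmod q\,.
\end{equation}
Normalizing the blocks \eqref{felder} by \eqref{J}, we have
\begin{equation}\label{G1}
G_1=\frac{(2\pi)^{2h}}{|\eta|^2}\sum_{\substack{1<s<q-1\\ s\equiv\sigma}}C_s\,\frac{\Pi_{r,s}\,\overline{\Pi_{\bar r,s}}}{J(k)\,\overline{J(\bar k)}}\,.
\end{equation}

Now we compute $F_1$. In the strip, \eqref{theta} and \eqref{Theta} give
\begin{equation}
f_{r,s}(u+1)=e^{2\pi ig(s+1)}f_{r,s}(u)\,,\qquad f_{r,s}(y+\tau)=e^{-2\pi ig}f_{r,s+2}(y)\quad(0<y<1)\,.
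\end{equation}
If $g(s+1)\notin\mathbb{Z}$, then $(e^{2\pi ig(s+1)}-1)^{-1}\int_u^{u+1}f_{r,s}$ is a primitive of $f_{r,s}$ with the same multiplier under $u\to u+1$. Apply Stokes' theorem to the period parallelogram with this primitive. The corners do not contribute since $2g<1$, and the two slanted sides cancel. The bottom and top sides give
\begin{equation}\label{stokes}
\int d^2u\,f_{r,s}\overline{f_{\bar r,s}}=\frac i2\left[\frac{\Pi_{r,s}\overline{\Pi_{\bar r,s}}-\Pi_{r,s+2}\overline{\Pi_{\bar r,s+2}}}{e^{2\pi ig(s+1)}-1}+K_s-K_{s+2}\right],
\end{equation}
where $K_s=\int_0^1dy\,\overline{f_{\bar r,s}(y)}\int_0^yf_{r,s}$. If $g(s+1)\in\mathbb{Z}$, all four periods in \eqref{stokes} vanish by \eqref{zero}. Every primitive is then periodic, and \eqref{stokes} holds without the fraction.

The $K_s$ cancel in the sum over $s$ modulo $2q$. Collecting the other terms and combining $s$ with $-s$, we find
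\begin{equation}
F_1=\frac\Lambda{|\eta|^2}\sum_{\substack{1<s<q-1\\ s\equiv\sigma}}c_s\,\Pi_{r,s}\overline{\Pi_{\bar r,s}}\,,
\end{equation}
\begin{equation}
c_s=\frac{\cot\pi g(s+1)-\cot\pi g(s-1)}4=\frac{(-1)^{k-\bar k}\sin2\pi g}{4\sin\pi(g+k)\,\sin\pi(g-\bar k)}\,.
\end{equation}
By \eqref{J}, \eqref{Cs} and the reflection formula for the gamma function, $\Lambda c_sJ(k)\overline{J(\bar k)}=(2\pi)^{2h}C_s$. Comparison with \eqref{G1} gives $F_1=G_1$, and proposition~\ref{prop} is proved. $\square$

\section{Application of the Coulomb gas approach}
\label{sec:app}

\subsection{Perturbed partition function}

Substitute $G_n=F_n$ in \eqref{Z}. By \eqref{coupling} the prefactor becomes $\mu^{2n}/(2\,n!^2)$. Expanding the two theta functions gives terms of the form that appears in \eqref{ZSG}, with $k=gs-r_i$, $\bar k=gs-\bar r_j$ and sign $(-1)^{i+j}$. Such a term is unchanged by
\begin{equation}
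(s,i,j)\to(s+2q,\,i+2,\,j+2)\,.
\end{equation}
So we may restrict $i$ to $0$ and $-1$ and let $s$ run over all of $\sigma+2\mathbb{Z}$. Since $r_{-1}=-r$ and $\bar r_{-1-j}=-\bar r_j$, the terms with $i=-1$ are the charge conjugates of those with $i=0$. They give the same integral, which cancels the factor $\frac12$. This proves \eqref{main} at each order. The estimates in fact (a) make the sum over $n$ and $j$ absolutely convergent for all $\mu$, and theorem~\ref{th1} follows. $\square$

\subsection{Reality of the levels}\label{sec:real}

Project \eqref{main} on a fixed spin by a Fourier transform in $\tau_1$. At each order in $\mu$, both sides have a large-$\tau_2$ expansion in the functions $\tau_2^l\,e^{-\tau_2\varepsilon}$, where $\varepsilon$ runs over the unperturbed energies. Such an expansion is unique, so the identity holds separately for each $\varepsilon$:
\begin{equation}
{\rm tr}\,e^{-\tau_2H_\varepsilon}=\sum_i\epsilon_i\,e^{-\tau_2E_i(\mu)}\,.
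\end{equation}
This is an identity of formal series in $\mu$. The sum is over the finitely many sine-Gordon branches of this spin with $E_i(0)=\varepsilon$, and $\epsilon_i=\pm1$ is the sign of their sector in \eqref{main}.

Let $e_a$ be the eigenvalues of $H_\varepsilon$ in the field of formal Puiseux series. Expanding in $\tau_2$ gives
\begin{equation}
\sum_ae_a^l=\sum_i\epsilon_iE_i^l\,,\qquad l=0,1,2,\dots
\end{equation}
The Vandermonde determinant of distinct elements of a field is nonzero. So the number of times that any series occurs among the $e_a$ equals the signed number of times that it occurs among the $E_i$.

In particular, each $e_a$ is the Taylor series of some branch $E_i(\mu)$. By fact (b) it converges, and its continuation to $\mu\in\mathbb{R}$ is real and analytic. Branches with the same Taylor series coincide on the whole axis, so the signed count holds for every real $\mu$. This proves theorem~\ref{th2} except for the two inequalities.

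\subsection{Reduction to one sector}

Let $N^\sigma(a,\bar a)$ be the multiplicity of a given energy and spin in $\mathcal{S}^\sigma(a,\bar a)$. The multiplicities of a minimal model cannot be negative. Applied to \textit{other} minimal models, this yields a property of the sine-Gordon model itself.

\begin{lemma}\label{l4}
For $0<g<\frac12$, real $\mu$ and positive integers $a,\bar a$, we have $N^\sigma(a,-\bar a)\leq N^\sigma(a,\bar a)$.
\end{lemma}

\noindent\textit{Proof.} Take irreducible fractions $g'=p'/q'\to g$ with $p'\to\infty$, and keep $\mu$ fixed. Apply theorem~\ref{th1} to the sector $\mathcal{H}^\sigma_{a,\bar a}$ of $M(p',q')$. All terms other than $j=0,-1$ have $|Q|\geq2p'-a-\bar a$, so their sum tends to zero by \eqref{bound}. By continuity in $g$,
\begin{equation}
Z^\sigma_{a,\bar a}\big|_{M(p',q')}\longrightarrow Z^\sigma_{SG}(a,\bar a)-Z^\sigma_{SG}(a,-\bar a)\,.
\end{equation}
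The spins on the left lie in $\frac{a^2-\bar a^2}{4g'}-\frac{\sigma(a-\bar a)}2+\mathbb{Z}$. Fix the integer by a Fourier transform in $\tau_1$. By section~\ref{sec:real}, the left side is then the Laplace transform in $\tau_2$ of a positive measure. By the continuity theorem for Laplace transforms, so is its limit. The limit is also the Laplace transform of the measure with weights $N^\sigma(a,\bar a)-N^\sigma(a,-\bar a)$, so these weights are non-negative. $\square$

\medskip
Return to $g=p/q$. Together with \eqref{sym}, the lemma shows that
\begin{equation}
N^\sigma(a,\bar a)\leq N^\sigma(a,2pl-\bar a)
\end{equation}
whenever $a$ and $\bar a$ lie on opposite sides of a multiple $pl$ of $p$. Take $a=r\in(0,p)$ and $\bar a=\bar r_j$. Consecutive $\bar r_j$ are mirror images with respect to multiples of $p$, so
\begin{equation}
\dots\leq N_{-2}\leq N_{-1}\leq N_0\geq N_1\geq N_2\geq\dots
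\end{equation}
Only finitely many of these numbers are nonzero. Each of the two alternating tails $N_{\pm1}-N_{\pm2}+\dots$ thus lies between $0$ and $N_{\pm1}$. This gives the inequalities in \eqref{mult} and completes the proof of theorem~\ref{th2}. $\square$

\section{Discussion}

We have reduced the finite-volume spectrum of $M(p,q)+\phi_{1,3}$ with $q>2p$ to that of a self-adjoint Hamiltonian, including all multiplicities. For the $D_6$ model $M(3,10)$ the answer is \eqref{Z310}. The masses \eqref{masses} describe its four lowest spin-$0$ levels at $R\to\infty$.

The result has several limits. The large-volume statements take the sine-Gordon particle spectrum as an input. The levels are defined by continuing conformal perturbation theory, and we have not shown that TCSA converges to them as the cutoff is removed. We compare spectra, and do not construct the projection operator asked for in \cite{TW}. For the opposite sign of $\lambda$, theorem~\ref{th1} still holds, but $\mu$ is imaginary and reality does not follow.

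It would be interesting to treat $q<2p$, which includes the unitary models. There the integrals \eqref{F} need regularization, although the decay argument of lemma~\ref{l3} uses only $g>0$. Another open direction is the analogous question for the $\phi_{1,2}$ and $\phi_{1,5}$ perturbations, whose parent theory is not Hermitian and whose spectra can be complex \cite{KTW,TW}.

\appendix
\section{Diagonal matrix elements of \texorpdfstring{$\phi_{1,3}$}{phi(1,3)}}\label{app}

For $s=1$ and $s=q-1$ both sides of \eqref{Cs} vanish, the left one by the fusion rules. Let $1<s<q-1$.

In the diagonal model, with or without a topological line, consider the expectation value of $\phi_{1,2}(1)\phi_{1,2}(y)$ on the plane in the primary state of $\mathcal{V}_{r,s}\otimes\bar{\mathcal{V}}_{\bar r,s}$. The intermediate states lie in $\mathcal{V}_{r,s\pm1}\otimes\bar{\mathcal{V}}_{\bar r,s\pm1}$, with the same sign in both factors. The holomorphic blocks are \cite{BPZ}
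\begin{equation}
y^{\frac{1-g\pm k}2}(1-y)^{\frac g2}\,{}_2F_1(g,g\pm k;1\pm k;y)\ \propto\ \mathcal{B}_1+t_\pm\mathcal{B}_\Phi\,,\qquad t_\pm=\frac{\Gamma(g\pm k)}{\Gamma(1-g\pm k)}\,.
\end{equation}
Here $\mathcal{B}_1$ and $\mathcal{B}_\Phi$ are the blocks of the two channels at $y=1$, with normalizations that do not depend on $k$. Define $\bar t_\pm$ in the same way with $\bar k$. The correlator is
\begin{equation}
\sum_\pm X_\pm(\mathcal{B}_1+t_\pm\mathcal{B}_\Phi)(\bar{\mathcal{B}}_1+\bar t_\pm\bar{\mathcal{B}}_\Phi)\,.
\end{equation}
The identity channel requires $X_++X_-=1$, and the absence of cross terms requires $\sum X_\pm t_\pm=\sum X_\pm\bar t_\pm=0$. The coefficient of the $\Phi$ channel is then $\sum X_\pm t_\pm\bar t_\pm=-t_+\bar t_-$. So $C_s$ equals $t_+\bar t_-$ times a constant that does not depend on the state. For the state $\Phi$ itself, $k=\bar k=3g-1$ and $C_s=C=\Lambda I_1$. This fixes the constant and gives \eqref{Cs}.

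For the $D_6$ model we compute in $M(2,5)\otimes M(2,5)$. The state $\phi\otimes\phi$ gives $-\kappa^2$, and the states $I\otimes\phi\pm\phi\otimes I$ give $\pm1$. The chiral primary of dimension $\frac35$ is $L_{-1}\phi\otimes\phi-\phi\otimes L_{-1}\phi$. Let $h_\phi=-\frac15$. Relative to $\langle\phi|\phi|\phi\rangle$, the chiral matrix elements with one and two insertions of $L_{-1}$ are $h_\phi$ and $h_\phi(h_\phi+1)$. So each chirality in which this primary appears contributes a factor
\begin{equation}
\frac{2h_\phi(h_\phi+1)-2h_\phi^2}{4h_\phi}=\frac12\,.
\end{equation}
The resulting values are listed in table~\ref{tab}.

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$s$ & $1$ & $3$ & $5$ & $7$ & $9$\\\hline
even & $0$ & $-\kappa^2$ & $1$ & $-\kappa^2/4$ & $0$\\\hline
odd & $0$ & $-\kappa^2/2$ & $-1$ & $-\kappa^2/2$ & $0$\\\hline
\end{tabular}
\caption{The constants $C_s$ in the $D_6$ model $M(3,10)$.}
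\label{tab}
\end{table}

They agree with \eqref{Cs}. For $s=3,5,7$ we have $k=-\frac1{10},\frac12,\frac{11}{10}$. In the even sector \eqref{Cs} reads $\pi\Lambda\gamma(\frac25)\gamma(g+k)\gamma(g-k)$, with $\pi\Lambda\gamma(\frac25)=-\frac1{25}\gamma^2(\frac15)$. The identities $\gamma(y)\gamma(1-y)=1$ and $\gamma(y+1)=-y^2\gamma(y)$ then give the first row. In the odd sector $\bar k=k-1$, which multiplies these values by $\frac{g-k}{1-g-k}=\frac12,-1,2$ and gives the second row.

\end{document}
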